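\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\weak}{\;\stackrel{\mathcal{L}}{\Longrightarrow}\;}

\title{A short proof of the nested critical point theorem\\
for a directed polymer on the diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed polymer with bond disorder on the diamond lattice whose
branching and segmenting numbers agree. Alberts and Clark proved that the
variance of its normalized partition function has infinitely many nested
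critical points at high temperature, with Gaussian fluctuations at and below
each of them. We give a short, self-contained proof of their theorem in full.
One telescoping sum determines the variance at every depth of nesting and on
both sides of every critical point. One recursive inequality for a distance to
the normal law then shows that the fluctuations are Gaussian whenever the
variance vanishes.
\end{abstract}

\section{Introduction}

\subsection{Preliminary discussion}

In a \textit{directed polymer} model, each directed path through a graph is
weighted by the exponential of a sum of random variables collected along the
way. On \textit{diamond graphs} the total weight satisfies an exact
distributional recursion, which makes them a convenient setting for studying
the effect of disorder. These models originate in the physics
literature~\cite{CD,DG}. Lacoin and Moreno~\cite{LM} studied their free energy,
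and Alberts, Clark, and Koci\'c~\cite{ACK} studied limits in which the
temperature grows with the graph.

Our subject is a theorem of Alberts and Clark~\cite{AC} on the marginal case of
the model with bond disorder. Each time the inverse temperature is tuned to a
critical value for the variance, another critical value appears on a finer
scale. Clark later located the window at which this sequence accumulates, and
proved that inside it the moments~\cite{C1} and the law~\cite{C2} of the
partition function converge. The scalings of~\cite{AC} approach this window
without entering it. Compare the quasi-critical regime for polymers on the
planar lattice~\cite{CCR}.

\subsection{The model and main result}

Fix an integer $b\geq 2$. The graph $D_0$ is one edge joining two roots. To form
$D_{n+1}$, join two roots by $b$ parallel branches, each made of $b$ copies of
$D_n$ in series. Write $\Gamma_n$ for the set of directed paths from the first
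root of $D_n$ to the second. The edges $a$ carry independent copies $\omega_a$
of a variable $\omega$ with mean zero and variance one, for which
$\lambda(\beta):=\log\E[e^{\beta\omega}]$ is finite in a neighborhood of zero.
Put $\tau:=\E[\omega^3]$. The normalized partition function at inverse
temperature $\beta>0$ is
\[
W_n(\beta)\,:=\,\frac{1}{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{a\in p}
e^{\beta\omega_a-\lambda(\beta)}\,.
\]
It has mean one. A path through $D_{n+1}$ consists of a choice of branch and a
path through each copy of $D_n$ on that branch. Hence, for independent copies
$W_n^{(i,j)}(\beta)$ of $W_n(\beta)$,
\begin{equation}\label{Rec}
W_{n+1}(\beta)\,\stackrel{d}{=}\,\frac1b\sum_{i=1}^b\prod_{j=1}^b
W_n^{(i,j)}(\beta)\,.
\end{equation}

\begin{definition}
Set
\[
\kappa_b:=\sqrt{\frac{2}{b-1}}\,,\qquad \eta_b:=\frac{b+1}{3(b-1)}\,,\qquad
\ell_x:=\log(1+x)-\log\log(1+x)\,,
\]
and let $\ell^k$ denote the $k$th iterate of $x\mapsto\ell_x$. For an integer
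$m\geq1$ and $\epsilon\geq0$, the \textit{nested scalings} are
\[
\beta^{(m)}_{n,\epsilon}\,:=\,\frac{\kappa_b}{\sqrt n}-\frac{\tau\kappa_b^2}{2n}
+\frac{\kappa_b\, s_n}{2n^{3/2}}\,,\qquad\text{where}\qquad
s_n:=\eta_b\sum_{k=1}^{m-1}\ell^k_n+\epsilon\,\ell^m_n\,.
\]
They are positive for large $n$ and tend to zero.
\end{definition}

The following is the main theorem of~\cite{AC}.

\begin{theorem}[Alberts and Clark]\label{ThmMain}
Fix $m\geq1$ and $\epsilon\geq 0$, and let $n\to\infty$.
\begin{enumerate}[(i)]
\item The variance of $W_n\big(\beta^{(m)}_{n,\epsilon}\big)$ tends to $0$ if
$\epsilon\leq\eta_b$, and to $\infty$ if $\epsilon>\eta_b$.

\item In the first case the fluctuations are Gaussian:
\begin{align*}
\sqrt{\ell^m_n}\,\Big(W_n\big(\beta^{(m)}_{n,\epsilon}\big)-1\Big)
&\weak\mathcal N\Big(0,\frac{\kappa_b^2}{\eta_b-\epsilon}\Big)
&&\text{if }\epsilon<\eta_b\,,\\
\sqrt{\ell^{m+1}_n}\,\Big(W_n\big(\beta^{(m)}_{n,\epsilon}\big)-1\Big)
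&\weak\mathcal N\Big(0,\frac{6}{b+1}\Big)
&&\text{if }\epsilon=\eta_b\,.
\end{align*}
\end{enumerate}
\end{theorem}

The proof in~\cite{AC} follows the variance through $m$ successive scales, using
Riemann sum approximations and bounds on the derivatives of the iterated
variance map. The explosion requires a further doubling argument. Part (i) can
also be deduced by monotonicity from the limiting variance function
of~\cite{C1}, whose construction uses estimates on the inverse iterates and their
derivatives. The limit theorems of~\cite{C1,C2} are stated at a fixed position in
the critical window, whereas in part (ii) that position diverges with $n$.

We use instead an explicit function of the variance that decreases by nearly one
in each generation. The error in a generation is at most a constant times the
increment of the variance, so the errors telescope, and we need no prior
knowledge of the orbit. This function consists of the first two terms of the
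classical Fatou coordinate at a parabolic fixed point; see~\cite[\S10]{Milnor}
and~\cite[Chapter~8]{dB}. The reciprocal of the variance is already used
in~\cite{AC}. Both its one-step expansion and a bound on the sum of squares along
an orbit appear in~\cite{C1}.

For part (ii), the argument in~\cite{AC} bounds the higher moments by induction
on their order, linearizes over a growing number of generations, and checks a
Lindeberg condition. We replace these three steps by an estimate for a single
generation, in Zolotarev's metric of order three~\cite{Z}. This is an instance of
the contraction method, as developed by Neininger and R\"uschendorf~\cite{NR}.
Wehr and Woo~\cite{WW} treated hierarchical recursions as perturbations of linear
ones, and Goldstein~\cite{G} derived a recursive inequality of the same shape as
ours for a different distance, controlling its error term by separate moment
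estimates. Here the distance itself bounds the only moment that enters the error
term, so the induction closes without further input.

Thus the tools are classical, and our contribution is the shorter proof. None of
the cited results is assumed below. Section~\ref{SecVar} proves part (i) of
Theorem~\ref{ThmMain}, and Section~\ref{SecCLT} proves part (ii).
Section~\ref{SecOther} records what the argument gives for arbitrary scalings.

\section{Variance analysis}\label{SecVar}

Write $\varrho_k(\beta):=\Var(W_k(\beta))$. Taking variances in~\eqref{Rec} gives
$\varrho_k(\beta)=M^k(\varrho_0(\beta))$, where $M^k$ is the $k$th iterate of the
increasing map
\begin{equation}\label{Map}
M(x)\,:=\,\frac{(1+x)^b-1}{b}\,\geq\,x+\frac{x^2}{\kappa_b^2}\,,\qquad x>0\,.
\end{equation}
We measure the variance through the decreasing function
\[
F(x)\,:=\,\frac{\kappa_b^2}{x}-\eta_b\log x\,,\qquad x>0\,.
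\]

\subsection{Convergence and explosion for the variance map}

The first lemma says that $F$ counts generations.

\begin{lemma}\label{LemCount}
There is a $C>0$, depending only on $b$, such that for all $x>0$ and $k\geq0$
\[
\big|F\big(M^k(x)\big)-F(x)+k\big|\,\leq\,C\,M^k(x)\,.
\]
\end{lemma}

\begin{proof}
Put $y:=x/\kappa_b^2$ and $q:=M(x)/x$. Since $1-\eta_b=\frac{2(b-2)}{3(b-1)}$,
the binomial theorem gives $q=1+y+(1-\eta_b)y^2+O(y^3)$ as $x\to0$. Hence
$1/q=1-y+\eta_by^2+O(y^3)$, and
\[
F(x)-F(M(x))\,=\,\frac{1-1/q}{y}+\eta_b\log q
\,=\,(1-\eta_by)+\eta_by+O(y^2)\,=\,1+O(x^2)\,.
\]
The left side is continuous on $(0,\infty)$ and is $O(\log x)$ as $x\to\infty$,
so the error bound $O(x^2)$ holds uniformly over all $x>0$. By~\eqref{Map} we
have $x^2\leq\kappa_b^2(M(x)-x)$, and therefore
\[
\big|F(M(x))-F(x)+1\big|\,\leq\,C\,\big(M(x)-x\big)\,,\qquad x>0\,.
\]
Apply this at $x,M(x),\dots,M^{k-1}(x)$ and add. Both sides telescope.
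\end{proof}

\begin{lemma}\label{LemDich}
Let $x_n>0$, and set $t_n:=F(x_n)-n$ and $y_n:=M^n(x_n)$.
\begin{enumerate}[(i)]
\item If $t_n\to+\infty$, then $t_ny_n\to\kappa_b^2$.
\item If $t_n\to-\infty$, then $y_n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $F(x_n)\to\infty$, we have $x_n\leq1$ for large $n$. Let $z_n$ be the
first of the numbers $x_n,M(x_n),\dots,M^n(x_n)$ to exceed $1$, and let $z_n:=y_n$
if none does. Then $z_n\leq M(1)$, so Lemma~\ref{LemCount} gives
$F(z_n)\geq t_n-CM(1)\to\infty$. Thus $z_n\to0$, and in particular $z_n=y_n$ for
large $n$. Lemma~\ref{LemCount} now gives $t_n=F(y_n)+o(1)$, and the claim follows
because $yF(y)\to\kappa_b^2$ as $y\to0$.

(ii) Lemma~\ref{LemCount} gives $F(y_n)-Cy_n\leq t_n\to-\infty$. The function
$F(y)-Cy$ is finite and decreasing on $(0,\infty)$, so $y_n\to\infty$.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{ThmMain}}

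It remains to compute $t_n$ for the nested scalings. This is the only step in
which the depth $m$ plays a role.

\begin{lemma}\label{LemNested}
For $x_n:=\varrho_0\big(\beta^{(m)}_{n,\epsilon}\big)$ we have
\[
t_n\,=\,F(x_n)-n\,=\,(\eta_b-\epsilon)\,\ell^m_n+\eta_b\log\ell^m_n+O(1)\,.
\]
\end{lemma}

\begin{proof}
As $\beta\searrow0$ we have $\lambda(\beta)=\beta^2/2+\tau\beta^3/6+O(\beta^4)$.
Hence
$\varrho_0(\beta)=e^{\lambda(2\beta)-2\lambda(\beta)}-1
=\beta^2+\tau\beta^3+O(\beta^4)$, and
\begin{equation}\label{Start}
F\big(\varrho_0(\beta)\big)\,=\,\frac{\kappa_b^2}{\beta^2}
-\frac{\tau\kappa_b^2}{\beta}+\eta_b\log\frac1{\beta^2}+O(1)\,.
\end{equation}
Write $\beta^{(m)}_{n,\epsilon}=\frac{\kappa_b}{\sqrt n}(1+h_n)$, where
$h_n=-\frac{\tau\kappa_b}{2\sqrt n}+\frac{s_n}{2n}=O(n^{-1/2})$. Up to $O(1)$, the
three terms in~\eqref{Start} are then $n+\tau\kappa_b\sqrt n-s_n$,
$\,-\tau\kappa_b\sqrt n$, and $\eta_b\log n$. Thus
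\begin{equation}\label{Tn}
t_n\,=\,\eta_b\log n-s_n+O(1)\,.
\end{equation}
Since $\ell_x\sim\log(1+x)$ as $x\to\infty$, the definition of $\ell$ gives
$\log x=\ell_x+\log\ell_x+o(1)$. Using this at
$x=n,\ell^1_n,\dots,\ell^{m-1}_n$ yields
\[
\log n\,=\,\ell^1_n+\dots+\ell^m_n+\log\ell^m_n+o(1)\,.
\]
Substitute this and the definition of $s_n$ into~\eqref{Tn}.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{ThmMain}]
If $\epsilon>\eta_b$, then $t_n\to-\infty$ by Lemma~\ref{LemNested}, and the
variance diverges by Lemma~\ref{LemDich}(ii). If $\epsilon<\eta_b$, then
$t_n\sim(\eta_b-\epsilon)\ell^m_n$. If $\epsilon=\eta_b$, then
$t_n\sim\eta_b\log\ell^m_n\sim\eta_b\ell^{m+1}_n$. In these two cases
Lemma~\ref{LemDich}(i) gives, respectively,
\begin{equation}\label{VarLim}
\ell^m_n\,\varrho_n\big(\beta^{(m)}_{n,\epsilon}\big)\,\longrightarrow\,
\frac{\kappa_b^2}{\eta_b-\epsilon}
\qquad\text{and}\qquad
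\ell^{m+1}_n\,\varrho_n\big(\beta^{(m)}_{n,\eta_b}\big)\,\longrightarrow\,
\frac{\kappa_b^2}{\eta_b}=\frac6{b+1}\,.
\end{equation}
In particular, the variance tends to zero.
\end{proof}

\section{The limit theorem}\label{SecCLT}

Call a random variable \textit{standardized} if it has mean zero, variance one,
and a finite third absolute moment. Let $G$ be standard normal, and let
$\mathcal F$ be the set of $f\in C^2(\R)$ such that $|f''(x)-f''(y)|\leq6|x-y|$
for all $x,y$. For standardized $X$ define
\[
d(X)\,:=\,\sup_{f\in\mathcal F}\big|\E[f(X)]-\E[f(G)]\big|\,.
\]
This is six times Zolotarev's distance from $X$ to $G$. Nonzero multiples of
$\cos(tx)$ and $\sin(tx)$ belong to $\mathcal F$, so $d(X_n)\to0$ implies that
$X_n$ converges in law to $G$. We need three more standard properties, whose
proofs we include. As usual, $\|\cdot\|_p$ is the $L^p$ norm.

\begin{lemma}\label{LemMetric}
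Let $X$ and $Y$ be standardized.
\begin{enumerate}[(i)]
\item $\big|d(X)-\E[|X|^3]\big|\leq2$.
\item If $\|Y-X\|_3\leq h$, then $d(Y)\leq d(X)+3h\,(\|X\|_3+h)^2$.
\item If $S$ is $1/b$ times a sum of $b^2$ independent copies of $X$, then $S$ is
standardized and $d(S)\leq d(X)/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting a quadratic polynomial from $f$ does not change
$\E[f(X)]-\E[f(G)]$. We may therefore take the supremum over those
$f\in\mathcal F$ with $f(0)=f'(0)=f''(0)=0$. These satisfy $|f(x)|\leq|x|^3$ and
$|f'(x)|\leq3x^2$.

The first bound gives (i), because $|x|^3$ itself lies in $\mathcal F$ and
$\E[|G|^3]<2$. The second gives $|f(Y)-f(X)|\leq3|Y-X|\,(|X|+|Y-X|)^2$, and (ii)
follows from H\"older's inequality.

For (iii) we use Lindeberg's replacement argument. Turn $S$ into a standard normal
by replacing the copies of $X$, one at a time, with independent copies of $G$. For
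$f\in\mathcal F$ and $z\in\R$, the function $x\mapsto b^3f(z+x/b)$ is in
$\mathcal F$. Conditioning on the other summands shows that each of the $b^2$
replacements changes the expectation of $f$ by at most $b^{-3}d(X)$.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{ThmMain}}

Fix $\beta_0>0$ with $\E[e^{4\beta_0|\omega|}]<\infty$. For
$0<\beta\leq\beta_0$ put
\[
\sigma_k:=\sqrt{\varrho_k(\beta)}\qquad\text{and}\qquad
X_k:=\frac{W_k(\beta)-1}{\sigma_k}\,.
\]
Each $X_k$ is standardized, by~\eqref{Rec} and independence, and $\sigma_k$
increases with $k$ by~\eqref{Map}.

\begin{lemma}\label{LemCLT}
There are $c,C'>0$, depending only on $b$ and the law of $\omega$, such that
\[
d(X_n)\,\leq\,C'\big(b^{-n}+\sigma_n\big)\qquad
\text{whenever $0<\beta\leq c$ and $\sigma_n\leq c$.}
\]
\end{lemma}

\begin{proof}
We show below that there are constants $K,A>0$, independent of $k$ and $\beta$,
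with the following properties.
\begin{enumerate}[I)]
\item $d(X_0)\leq K$ for all sufficiently small $\beta$.
\item If $d(X_k)\leq K$ and $\sigma_k\leq1$, then
$d(X_{k+1})\leq\frac1b\,d(X_k)+A\sigma_k$.
\end{enumerate}
Granting these, choose $c\leq\min\{\beta_0,1,K/(2A)\}$ so small that (I) holds for
$\beta\leq c$. Since $b\geq2$ and $\sigma_k\leq\sigma_n\leq c$, induction gives
$d(X_k)\leq K$ for all $k\leq n$. Thus (II) applies at every step, and iterating
it gives $d(X_n)\leq Kb^{-n}+2A\sigma_n$, as required.

\medskip
For (I), let $V:=e^{\beta\omega}-1$, so that
$|V|\leq\beta|\omega|e^{\beta_0|\omega|}$ and
$W_0(\beta)-1=e^{-\lambda(\beta)}(V-\E[V])$. As $\beta\searrow0$, we get
$\|W_0(\beta)-1\|_3=O(\beta)$, while $\sigma_0\sim\beta$. Hence $\|X_0\|_3$ is
bounded, and Lemma~\ref{LemMetric}(i) applies.

\medskip
For (II), take independent copies $X^{(i,j)}$ of $X_k$ and expand the products
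in~\eqref{Rec}. This realizes $X_{k+1}$ as $\sigma_{k+1}X_{k+1}=\sigma_kS+Q$, where
\[
S:=\frac1b\sum_{i,j=1}^bX^{(i,j)}\qquad\text{and}\qquad
Q:=\frac1b\sum_{i=1}^b\ \sum_{\substack{J\subseteq\{1,\dots,b\}\\|J|\geq2}}
\sigma_k^{|J|}\prod_{j\in J}X^{(i,j)}\,.
\]
By Lemma~\ref{LemMetric}(iii), $d(S)\leq d(X_k)/b\leq K$. By
Lemma~\ref{LemMetric}(i), both $\|X_k\|_3$ and $\|S\|_3$ are at most
$L:=(K+2)^{1/3}$. The $L^3$ norm of a product of independent variables is the
product of their norms, so
\[
\|Q\|_3\,\leq\,(1+L)^b\sigma_k^2\,.
\]
The triangle inequality in $L^2$ gives
$0\leq\sigma_{k+1}-\sigma_k\leq\|Q\|_2\leq\|Q\|_3$. Therefore
\[
\|X_{k+1}-S\|_3\,=\,\frac{\|Q-(\sigma_{k+1}-\sigma_k)S\|_3}{\sigma_{k+1}}
\,\leq\,B\sigma_k\,,\qquad B:=(1+L)^{b+1}\,.
\]
Lemma~\ref{LemMetric}(ii) now gives $d(X_{k+1})\leq d(S)+3B(L+B)^2\sigma_k$, which
proves (II) with $A:=3B(L+B)^2$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem~\ref{ThmMain}]
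Let $\epsilon\leq\eta_b$ and $\beta=\beta^{(m)}_{n,\epsilon}$. Then $\beta\to0$, and
$\sigma_n\to0$ by part (i). Lemma~\ref{LemCLT} gives $d(X_n)\to0$, so
\[
\frac{W_n\big(\beta^{(m)}_{n,\epsilon}\big)-1}
{\sqrt{\varrho_n\big(\beta^{(m)}_{n,\epsilon}\big)}}\weak\mathcal N(0,1)\,.
\]
Both limits in part (ii) now follow from~\eqref{VarLim}.
\end{proof}

\section{Other scalings}\label{SecOther}

The particular form of $\beta^{(m)}_{n,\epsilon}$ entered only through
Lemma~\ref{LemNested}, so the argument also proves the following.

\begin{corollary}
Let $\beta_n>0$ tend to zero, and set
\[
T_n\,:=\,\frac{\kappa_b^2}{\beta_n^2}-\frac{\tau\kappa_b^2}{\beta_n}
+\eta_b\log\frac1{\beta_n^2}-n\,.
\]
If $T_n\to-\infty$, then $\varrho_n(\beta_n)\to\infty$. If $T_n\to+\infty$, then
$T_n\varrho_n(\beta_n)\to\kappa_b^2$ and
\[
\sqrt{T_n}\,\big(W_n(\beta_n)-1\big)\weak\mathcal N(0,\kappa_b^2)\,.
\]
\end{corollary}

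\begin{proof}
By~\eqref{Start}, $T_n=F(\varrho_0(\beta_n))-n+O(1)$. Apply Lemmas~\ref{LemDich}
and~\ref{LemCLT}.
\end{proof}

For $\beta_n=\widehat\beta/\sqrt n$ with $0<\widehat\beta\neq\kappa_b$, we have
$T_n\sim(\kappa_b^2/\widehat\beta^2-1)n$. This recovers the statements of
\cite[Theorems~1.1 and~1.2]{AC} away from the critical point. For
$\widehat\beta=\kappa_b$, we have $T_n=-\tau\kappa_b\sqrt n+\eta_b\log n+O(1)$, so
the variance vanishes if $\tau\leq0$ and diverges if $\tau>0$. The endpoint case of
\cite[Theorem~1.1]{AC} therefore needs either $\tau\leq0$ or the correction
$-\tau\kappa_b^2/(2n)$. That correction is already part of the scalings in
Theorem~\ref{ThmMain}.

\end{document}
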